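\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,array}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\Si}{\Sigma}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\title{Sustainable Components and the Index of Nash Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C^1,\ldots,C^k$ be components of Nash equilibria of arbitrary two-player games $G^1,\ldots,G^k$. We prove that their indices sum to one iff there is a single game, obtainable from each $G^i$ by adding inferior replies to $C^i$, whose equilibrium set is $C^1\cup\cdots\cup C^k$. With more players the same is true under a convexity condition on each $C^i$, which is necessary and can fail. This settles the Hofbauer--Myerson conjecture for components: it holds for two players and is false for three or more. For any number of players, we deduce that the index is the only weighting of components that ignores inferior replies and sums to one in every game. We also find all minimal solution concepts that select components, ignore inferior replies and are robust to payoff perturbations. Just one of them rejects the mixed equilibrium of the Battle of the Sexes, namely the one that selects the components of positive index.
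\end{abstract}

\maketitle

\section{Introduction}

Each component of Nash equilibria of a finite game carries an integer, its index, and the indices in a game sum to one. The index has become a standard tool for selecting equilibria. Components of nonzero index survive payoff perturbations \cite{R1994}, and in generic games only equilibria of index $+1$ can be dynamically stable \cite{DR2003,McL2016}. Yet the definition is topological, and one would like to know what the index says about the game itself.

One line of research answers this question with perturbations. Govindan and Wilson \cite{GW2005} identify the components of nonzero index as those that are uniformly robust when duplicate strategies are allowed; see also \cite{PP2025,GW2025} for generic extensive forms. Govindan, Laraki and Pahl \cite{GLPO} prove a game-theoretic form of O'Neill's Theorem \cite{O1953}: the index is the only constraint on how a component can break up into nearby equilibria of index $\pm1$.

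A second line, begun by Myerson \cite{My1997} and Hofbauer \cite{H2003}, uses no perturbations. If an equilibrium is an established norm, then strategies that are inferior replies to it should have no bearing on its plausibility. An equilibrium is therefore called \emph{sustainable} if it can be made unique by deleting and adding inferior replies. The Hofbauer--Myerson conjecture says that a regular equilibrium is sustainable iff its index is $+1$. It was proved by von Schemde and von Stengel \cite{SS2008} for bimatrix games, and by Govindan, Laraki and Pahl \cite{GLP2023} for isolated equilibria of all finite games.

Games with a nontrivial extensive form, where selection matters most, typically have equilibria that are not isolated. For such games the known results go in one direction. It is shown in \cite{GLP2023} that an extension of sustainability to all games, if it has a strong robustness property, can select only components of positive index. This does not tell us whether a component of index $+1$ can be made unique, or whether any given component of positive index has to be selected.

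We answer both questions by determining which families of components can together form the equilibrium set of a game (Theorem \ref{main}). For two players, the only restriction is that the indices sum to one. For more players there is exactly one further restriction: a component must contain every equilibrium that is, from the viewpoint of each player, an average of its own points. This condition holds for isolated equilibria and for the outcomes of generic extensive-form games, but it fails for some components of index $+1$.

Two axiomatic results follow, and they hold in all finite games, without the convexity condition. First, the index is the only way to distribute a total weight of one among the components of each game while ignoring inferior replies (Theorem \ref{index}). In contrast to the classical uniqueness theorems for the fixed point index \cite{O1953,McL2018}, no continuity or homotopy axiom is needed. Second, we list all minimal solution concepts that ignore inferior replies and are robust to payoff perturbations (Theorem \ref{concepts}). The definition of these concepts does not mention the index, but each of them turns out to be determined by it. Myerson's judgment about a single game, that the mixed equilibrium of the Battle of the Sexes should be rejected, then obliges us to select every component of positive index in every game.

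Here is a simple instance of the main theorem. Consider the game on the left.
\[
\begin{array}{c|c|c|}
\multicolumn{1}{c}{}&\multicolumn{1}{c}{l}&\multicolumn{1}{c}{r}\\ \cline{2-3}
o&(3,0)&(3,0)\\ \cline{2-3}
t&(8,1)&(0,0)\\ \cline{2-3}
b&(6,0)&(2,1)\\ \cline{2-3}
\end{array}
\qquad\qquad
\begin{array}{c|c|c|c|}
\multicolumn{1}{c}{}&\multicolumn{1}{c}{l}&\multicolumn{1}{c}{r}&\multicolumn{1}{c}{z}\\ \cline{2-4}
o&(3,0)&(3,0)&(3,-1)\\ \cline{2-4}
t&(8,1)&(0,0)&(4,2)\\ \cline{2-4}
b&(6,0)&(2,1)&(5,0)\\ \cline{2-4}
\end{array}
\]
It has the strict equilibrium $(t,l)$, the equilibrium $(\frac12t+\frac12b,\frac12l+\frac12r)$ of index $-1$, and an interval $C$ of equilibria in which $o$ is played and $l$ has probability at most $1/4$. So $C$ has index $+1$. On the right we have added an inferior reply $z$ to $C$. Suppose an equilibrium of the larger game uses $t$. Then $l$ has positive probability, at least that of $r$, so $t$ earns at least $4$ and $o$ is unused. But then $z$ beats $l$, a contradiction. If $b$ is used and $t$ is not, then $r$ is the only best reply and $o$ beats $b$. Hence $C$ is now the whole equilibrium set.

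Our proof has the same overall plan as those in \cite{GW2005,GLP2023,GLPO}: unwanted fixed points are cancelled by Hopf's theorem, and the resulting map is then implemented by a game. The device of having player $n$ carry a copy of the strategy of player $n+1$ is taken from this work. We use the quadratic scoring rule \cite{B1950} in place of its triangulations and convex penalties. The main new ingredients are the convexity condition and two arguments that circumvent it in the axiomatic results.

Section \ref{sec:def} contains the definitions and the statements, and Section \ref{sec:guide} explains the ideas. Section \ref{sec:proof} proves the main theorem and Section \ref{sec:axioms} the axiomatic results. The three-player counterexample is in the Appendix.

\section{Preliminary Definitions and Statement of the Theorems}\label{sec:def}

The number $N\ge2$ of players is fixed, and the names of players are read modulo $N$. In a finite game $G$, player $n$ has pure strategies $S_n$, mixed strategies $\Si_n=\Delta(S_n)$ and payoff function $G_n$. We put $S=\prod_nS_n$ and $\Si=\prod_n\Si_n$, and we identify games that differ only in the names of strategies. For $\s\in\Si$, we regard $\s_{-n}$ as a product distribution in $\Delta(S_{-n})$; convex combinations of such points are taken in $\Delta(S_{-n})$. The boundary $\partial\Si$ consists of the profiles that are not completely mixed, and $|\cdot|$ is the Euclidean norm.

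The set $E(G)$ of equilibria has finitely many components \cite{KM1986}. A \emph{block} is a nonempty union of components. A pure strategy is an \emph{inferior reply} to a set of profiles if it is a best reply to none of them.

\begin{definition}
A game $H$ \emph{extends} $G$ if it is obtained from $G$ by adding finitely many pure strategies, leaving the payoffs on $S$ unchanged. Given $X\subseteq E(G)$, we call $H$ an \emph{$X$-extension} if all added strategies are inferior replies to $X$ in $H$.
\end{definition}

We view $\Si$ as a face of the strategy space of $H$. If $X$ is compact, the added strategies remain inferior near $X$, so $E(G)$ and $E(H)$ coincide near $X$. Thus $X$ is a block (or a component) of $G$ iff it is one of $H$. An $X$-extension of an $X$-extension is again an $X$-extension.

\begin{definition}
Two pairs $(G,X)$ and $(G',X')$, each consisting of a game and a block, are \emph{equivalent} if they coincide once all inferior replies to the respective blocks have been deleted. The block $X$ is \emph{sustainable} if $(G,X)$ is equivalent to a pair of the form $(H,E(H))$.
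\end{definition}

For a singleton this is Hofbauer's definition. The next notion is the convexity condition announced above. Write
\[
z_n(\s)=(\s_{-n},G_n(\s))\in\Delta(S_{-n})\times\R .
\]

\begin{definition}
A block $X$ \emph{forces} an equilibrium $\s$ if $z_n(\s)\in\conv z_n(X)$ for every player $n$. It is \emph{saturated} if it contains all the equilibria that it forces.
\end{definition}

\subsection{Fixed Point Index}
A \emph{field} is a continuous map $v:\Si\to\prod_n\R^{S_n}$. A profile $\s$ is a \emph{solution} of $v$ if, for each $n$, every $s_n\in\supp\s_n$ maximizes $v_{n,s_n}(\s)$ over $S_n$. The equilibria of $G$ are the solutions of the field $v^G_{n,s_n}(\s)=G_n(s_n,\s_{-n})$.

The solutions of $v$ are the fixed points of the map that sends $\s$ to the point of $\Si$ nearest to $\s+v(\s)$ \cite{GPS1993}. So each closed and open subset of the set of solutions has a fixed point index. For $v^G$ this is the usual index $\ind(G,X)$ of a block \cite{DG2000}. Let $\pi$ be the orthogonal projection onto the linear space $T$ parallel to $\Si$. A completely mixed $\s$ is a solution iff $\pi v(\s)=0$. We use the following standard facts \cite{McL2018,GW2005}.
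\begin{enumerate}
\item[(P1)] The index is additive, the empty set has index $0$, and the set of all solutions has index $1$.
\item[(P2)] Let $U$ be open in $\Si$. Along a homotopy of fields with no solutions in $\overline U\setminus U$, the index of the set of solutions in $U$ is constant.
\item[(P3)] Let $W\subset\Si\setminus\partial\Si$ be compact, convex and of full dimension, with no solutions on $\partial W$. The index of the set of solutions in $W$ is the degree of $-\pi v:\partial W\to T\setminus\{0\}$.
\item[(P4)] The index of a block $X$ is the same in $G$ and in any $X$-extension of $G$.
\end{enumerate}

\subsection{Statement of the Theorems}

\begin{theorem}\label{main}
For $i=1,\ldots,k$, let $X^i$ be a block of a game $G^i$, where the strategy sets of different games are taken to be disjoint. The following are equivalent.
\begin{enumerate}
\item There is a game $H$ that is an $X^i$-extension of $G^i$ for every $i$ and satisfies $E(H)=X^1\cup\cdots\cup X^k$.
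\item Every $X^i$ is saturated, and $\sum_i\ind(G^i,X^i)=1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{sust}
A block $X$ of $G$ is sustainable iff it is saturated and has index $+1$. In that case some $X$-extension of $G$ has $X$ as its set of equilibria.
\end{corollary}

\begin{proposition}\label{sat}
A block is saturated in each of the following cases:
\begin{enumerate}
\item $N=2$;
\item it is a singleton;
\item it is the set of all equilibria that induce a given outcome in an extensive-form game with perfect recall.
\end{enumerate}
For every $N\ge3$, however, there is a component of index $+1$ that is not saturated.
\end{proposition}

Thus a component of a bimatrix game is sustainable iff its index is $+1$, and this statement is false for three or more players. Case (2) recovers the theorems of \cite{SS2008,GLP2023}. A game tree with perfect recall and generic payoffs has finitely many equilibrium outcomes \cite{KW1982}, so each outcome defines a block. By case (3), such an outcome can be made the only one, by adding inferior replies to the normal form, iff its index is $+1$.

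\begin{theorem}\label{index}
Suppose a real number $w(G,C)$ is assigned to each component $C$ of each $N$-player game $G$, in such a way that
\begin{enumerate}
\item $w(H,C)=w(G,C)$ whenever $H$ is a $C$-extension of $G$;
\item $\sum_Cw(G,C)=1$ for every $G$.
\end{enumerate}
Then $w=\ind$.
\end{theorem}

A \emph{solution concept} $\Phi$ assigns to each $N$-player game $G$ a nonempty set $\Phi(G)$ of components. The other components are \emph{rejected}. We consider two axioms, versions of which appear in \cite{GLP2023}.

\smallskip
\noindent\emph{Independence.} If $C$ is a component of $G$ and $H$ is a $C$-extension of $G$, then $C\in\Phi(G)$ iff $C\in\Phi(H)$.

\smallskip
\noindent\emph{Robustness.} If $C\in\Phi(G)$ and $U$ is a neighborhood of $C$, then for every game $G'$ with the same strategies and sufficiently close payoffs, some member of $\Phi(G')$ meets $U$.

\smallskip
Call $\Phi$ \emph{coherent} if it satisfies Independence and, when $N\ge3$, Robustness. For $I\subseteq\Z$, let $\Phi_I$ select the components whose index lies in $I$. Let $\mathcal I$ be the family consisting of the sets
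\[
I_+=\{1,2,3,\ldots\},\qquad I_-=\{1\}\cup\{-1,-2,-3,\ldots\},\qquad I_p=\Z\setminus p\Z\quad(p\text{ prime}).
\]

\begin{theorem}\label{concepts}
For each $I\in\mathcal I$, $\Phi_I$ is a solution concept satisfying Independence and Robustness. Every coherent solution concept contains one of these, and they are exactly the minimal coherent solution concepts.
\end{theorem}

Primes play a comparable role in Mertens's $p$-stable sets \cite{M1989}. Robustness is not assumed for $N=2$, but it cannot be dropped for $N\ge3$ (Remark \ref{sharp}).

Let $B$ be the Battle of the Sexes between players 1 and 2, with a single strategy for any other player. Its mixed equilibrium $\beta$ has index $-1$. Call $\Phi$ \emph{uniformly robust} if, for each $C\in\Phi(G)$ and each neighborhood $U$ of $C$, there is $\delta>0$ with the following property: whenever $G'$ is a $\delta$-perturbation of a game obtained from $G$ by adding duplicates of mixed strategies, the projection to $\Si$ of some member of $\Phi(G')$ meets $U$.

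\begin{corollary}\label{positive}
\leavevmode
\begin{enumerate}
\item $\Phi_{I_+}$ is the smallest coherent solution concept that rejects $\{\beta\}$ in $B$.
\item $\Phi_{I_+}$ is the only solution concept that satisfies Independence, is uniformly robust, and rejects all isolated equilibria of index $-1$.
\end{enumerate}
\end{corollary}

In (2), the inclusion $\Phi\subseteq\Phi_{I_+}$ is due to Govindan, Laraki and Pahl \cite{GLP2023,GLPO}. The reverse inclusion is the new part.

\section{A Guide to the Proofs}\label{sec:guide}

The payoff of an added strategy of player $n$ is a linear function on $\Delta(S_{-n})$. If it is inferior on $X$, it cannot upset an equilibrium that $X$ forces. Every other equilibrium can be upset, by a separation argument (Step 1). After merging the given games (Step 2), we can therefore remove all unwanted equilibria. New ones appear in their place, but we can arrange that in each of them every player uses an added strategy (Step 3). The shape of $X$ then ceases to matter, because $X$ lies in a face and the other equilibria stay away from it.

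The other equilibria have total index zero, so they can be cancelled by adding to the payoffs a field $h$ that vanishes near that face (Step 4). This field is nonlinear and depends on a player's own strategy, so it does not define a game. In Step 5 each player may report the mixed strategy of the next player, and $h$ is evaluated at the reports. A scoring rule makes the reports accurate wherever $h$ is nonzero, and makes reporting inferior on the face. Step 6 concludes.

For saturated components, Theorems \ref{index} and \ref{concepts} are short deductions from Theorem \ref{main}. Unsaturated components need two further ideas. In Step 7, player 1 is given payoff-relevant labels until she uses different labels in different components, which makes all components saturated. The labels are added one at a time, and each disturbs at most one component. Since the weights sum to one, the weight of that component cannot change either. In Step 8, the field $h$ is switched on by flags of cost $\e$. For $\e<0$ the unwanted equilibria are cancelled, and for $\e>0$ we have the original game with inferior replies added. Robustness at $\e=0$ links the two cases.

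\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|}
\hline
\textbf{Notation}&\textbf{Meaning}\\ \hline
$\Gamma$&a game to which flags have been added (Steps 3 and 8)\\ \hline
$q_n$&probability that player $n$ leaves her original strategies (Step 3)\\ \hline
$h$&the field that cancels unwanted equilibria (Step 4)\\ \hline
$A_n,\ \varphi_n,\ \eta$&reports, their scores and their mesh (Step 5)\\ \hline
$\hat\Gamma$&the game $\Gamma$ with reports (Step 5)\\ \hline
\end{tabular}
\end{center}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\noindent\textbf{Step 1.} We begin with the game-theoretic meaning of forcing.

\begin{lemma}\label{force}
Let $X$ be a block of $G$ and let $\s\in E(G)$.
\begin{enumerate}
\item If $X$ forces $\s$, then $\s$ is an equilibrium of every extension $H$ with $X\subseteq E(H)$. If $H$ is an $X$-extension, the added strategies are inferior replies to $\s$.
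\item $X$ forces the same equilibria in $G$ and in any $X$-extension of $G$.
\item If $X$ does not force $\s$, there are a player $n$ and $g\in\R^{S_{-n}}$ such that $g\cdot\s_{-n}>G_n(\s)$, while $g\cdot\tau_{-n}<G_n(\tau)$ for all $\tau\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $z_n(\s)$ as a convex combination $\sum_j\lambda_jz_n(\tau^j)$ with $\tau^j\in X$. For any strategy $t_n$ of $H$,
\[
H_n(t_n,\s_{-n})=\sum_j\lambda_jH_n(t_n,\tau^j_{-n})\le\sum_j\lambda_jG_n(\tau^j)=G_n(\s),
\]
and the inequality is strict if $t_n$ is an inferior reply to $X$.

(2) One inclusion follows from (1). Conversely, if $X$ forces an equilibrium $\s'$ of the extension, then $\s'_{-n}$ is supported in $S_{-n}$ for every $n$. So $\s'\in\Si$, and $\s'$ is an equilibrium of $G$ forced by $X$.

(3) Choose $n$ with $z_n(\s)\notin\conv z_n(X)$. The set $Q=\conv z_n(X)+(\{0\}\times\R_+)$ is closed and convex. It does not contain $z_n(\s)$: otherwise, for some convex combination of points $\tau^j\in X$, we would have $\s_{-n}=\sum_j\lambda_j\tau^j_{-n}$ and
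\[
G_n(\s)\ge\sum_j\lambda_jG_n(\tau^j)\ge\sum_j\lambda_jG_n(\s_n,\tau^j_{-n})=G_n(\s),
\]
which puts $z_n(\s)$ in $\conv z_n(X)$. Strict separation from $Q$ gives a vector $\ell$ and numbers $c$ and $\mu\ge0$ with
\[
\ell\cdot\s_{-n}-\mu G_n(\s)>c>\ell\cdot\tau_{-n}-\mu G_n(\tau)\qquad(\tau\in X).
\]
As $X$ is compact, we can increase $\mu$ slightly and assume $\mu>0$. Take $g=(\ell-c\mathbf 1)/\mu$.
\end{proof}

Statement (1) of Theorem \ref{main} implies statement (2). Indeed, the indices sum to one by (P1) and (P4). An equilibrium of $G^i$ forced by $X^i$ is an equilibrium of $H$ that uses only strategies of $G^i$, so it belongs to $X^i$. Also, by (P4) and Lemma \ref{force}(2), index and saturation are the same for equivalent pairs. So Corollary \ref{sust} follows from the theorem with $k=1$.

We will use the following observation, made in \cite[Section 3.3]{GLP2023}.
\begin{equation}\label{segment}
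\text{If $\s,\tau\in E(G)$ and $\s_{-n}=\tau_{-n}$, then $\s$ and $\tau$ lie in the same component.}
\end{equation}
The reason is that all best-reply conditions are linear along the segment from $\s$ to $\tau$.

\begin{proof}[Proof of Proposition \ref{sat}, cases (1)--(3)]
Let $X$ force $\s$.

(1) Write $z_1(\s)=\sum_j\lambda_jz_1(\tau^j)$ with $\lambda_j>0$ and $\tau^j\in X$. Since $\sum_j\lambda_jG_1(\s_1,\tau^j_2)=\sum_j\lambda_jG_1(\tau^j)$, the strategy $\s_1$ is a best reply to each $\tau_2^j$. Since $\supp\tau_2^j\subseteq\supp\s_2$, the strategy $\tau^j_2$ is a best reply to $\s_1$. So $(\s_1,\tau_2^j)$ is an equilibrium. By \eqref{segment} it lies in the component of $\s$ and in that of $\tau^j$. Hence $\s\in X$.

(2) If $X=\{\tau\}$, then $\s_{-n}=\tau_{-n}$ for all $n$, so $\s=\tau$.

(3) Let $P$ be the outcome. For an information set $u$ of player $n$ and an action $a$ at $u$, let $S_n(u)$ be the set of her strategies that do not preclude $u$, and $S_n(u,a)$ the set of those among them that choose $a$. By Kuhn's theorem and induction along the tree, a profile $\tau$ induces $P$ iff
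\[
\tau_n(S_n(u,a))=P(a\mid u)\,\tau_n(S_n(u))
\]
for all $n$, $a$ and $u$ with $P(u)>0$. These equations are linear in $\tau_n$. Each $\s_n$ is a convex combination of $n$-th coordinates of points of $X$, so $\s$ induces $P$.
\end{proof}

In the remaining steps we assume statement (2) of the theorem and construct $H$.

\medskip
\noindent\textbf{Step 2.} We reduce to the case $k=1$. The \emph{merger} of $G^1,\ldots,G^k$ is the game $G$ with strategy sets $S_n=\bigcup_iS_n^i$ that agrees with $G^i$ on $S^i=\prod_nS^i_n$ and that, at all other pure profiles, gives everyone less than the lowest payoff in any $G^i$. It is an $X^i$-extension of each $G^i$. So $X=\bigcup_iX^i$ is a block of $G$ of index $1$.

We claim that $X$ is saturated. For $N=2$ this is Proposition \ref{sat}(1). Let $N\ge3$ and let $X$ force $\s$. For each $n$, the distribution $\s_{-n}$ is supported in $\bigcup_iS^i_{-n}$. Given two players, apply this to a third player $n$: any strategies that the two use under $\s$ come from the same game. Hence $\s$ is supported in a single $S^i$. In a convex combination that expresses $z_n(\s)$, only points of $X^i$ can then have positive weight. Thus $X^i$ forces $\s$, and $\s\in X^i$ by Lemma \ref{force}(2).

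It now suffices to find an $X$-extension of $G$ whose equilibrium set is $X$.

\medskip
\noindent\textbf{Step 3.} We move the other equilibria away from the original strategies.

\begin{lemma}\label{move}
There is an $X$-extension $\Gamma$ of $G$, with at least one added strategy for each player, such that in every equilibrium of $\Gamma$ outside $X$, every player uses some added strategy with positive probability.
\end{lemma}

\begin{proof}
For each $\s$ in the compact set $E(G)\setminus X$, Lemma \ref{force}(3) gives a pair $(n,g)$. The inequality $g\cdot\s_{-n}>G_n(\s)$ is an open condition on $\s$, so finitely many pairs suffice for all these equilibria. For each such pair, give player $n$ a new strategy that earns her $g(s_{-n})$ against $s_{-n}\in S_{-n}$. Set all unspecified payoffs to zero. The resulting game $G'$ is an $X$-extension, and $E(G')\cap\Si=X$.

Let $p_m$ be the probability that player $m$ puts on her new strategies in $G'$. Since $E(G')\setminus X$ is compact, there is $c>0$ such that $\max_mp_m>c$ on this set. In $\Gamma$, player $n$ chooses a strategy $s_n$ of $G'$ and a \emph{flag} $f_n\in\{0,1\}$, and receives
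\[
G'_n(s)+f_n\Bigl(\sum_{m\ne n}p_m(s_m)-c\Bigr).
\]
We identify $s_n$ with $(s_n,0)$. Against $X$ a flag costs $c$, so $\Gamma$ is an $X$-extension of $G$.

Forgetting the flags turns an equilibrium of $\Gamma$ into an equilibrium of $G'$. If the latter is in $X$, no flag is raised, and the former is in $X$. Otherwise $p_m>c$ for some $m$, and all players other than $m$ raise their flags for sure.
\end{proof}

In Steps 4--6, the symbols $S_n$ and $\Si$ refer to $\Gamma$. We write $S_n^0\subsetneq S_n$ for the strategies of $G$, and $q_n(\s)=\s_n(S_n\setminus S_n^0)$. The set
\[
K=\{\s\in\Si: q_n(\s)=0\text{ for some }n\}
\]
is a compact subset of $\partial\Si$, and $K\cap E(\Gamma)=X$.

\medskip
\noindent\textbf{Step 4.} We cancel the equilibria outside $K$.

\begin{lemma}\label{hopf}
Let $\Gamma$ be any game in which each player has at least two strategies. Let $K\subseteq\partial\Si$ be compact, and suppose $X=K\cap E(\Gamma)$ is a block of index $1$. There is a field $h$, vanishing on a neighborhood of $K$, such that the set of solutions of $v^\Gamma+h$ is $X$.
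\end{lemma}

\begin{proof}
Put $v=v^\Gamma$. The set $Z=E(\Gamma)\setminus X$ is compact, disjoint from $K$ and of index zero. We first push it into the interior of $\Si$.

Choose sets $U_0\subseteq U$, open in $\Si$, with $Z\subseteq U_0$ and $\overline U\cap K=\emptyset$, and a continuous $\chi:\Si\to[0,1]$ that equals $1$ on $U_0$ and $0$ outside $U$. Let $L$ exceed the difference of any two payoffs of $\Gamma$. For $0<\kappa<\min_n1/|S_n|$ and $\lambda\in[0,1]$, define
\[
v^\lambda_{n,s_n}(\s)=v_{n,s_n}(\s)+\lambda\,\chi(\s)\,L\max\{0,\,1-\s_n(s_n)/\kappa\}.
\]
The added bonus is nonnegative, and it is zero when $\s_n(s_n)\ge\kappa$. So at a solution of $v^\lambda$, every strategy of probability at least $\kappa$ is a best reply in $\Gamma$. Limits of solutions as $\kappa\to0$ are therefore equilibria. Hence we can fix $\kappa$ so small that, for every $\lambda$, all solutions of $v^\lambda$ in $\overline U$ lie in $U_0$.

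By (P2), the compact set $Z^1$ of solutions of $v^1$ in $U$ has index zero. Its points are completely mixed. Indeed, an unused strategy would receive the bonus $L$, and so would beat the player's most likely strategy, which receives none. The solutions of $v^1$ outside $U$ are the points of $X$.

Let $W\subset\Si\setminus\partial\Si$ be a compact convex set with $Z^1$ in its interior. By (P3), the map $-\pi v^1:\partial W\to T\setminus\{0\}$ has degree zero. By Hopf's theorem, a self-map of a sphere of degree zero extends to the ball. So $\pi v^1|_{\partial W}$ extends to a continuous map $u:W\to T\setminus\{0\}$. Let $v^2$ equal $v^1+u-\pi v^1$ on $W$, and $v^1$ elsewhere. This field has no solutions in $W$, so its set of solutions is $X$. Finally, $h=v^2-v$ vanishes outside $\overline U\cup W$, a compact set disjoint from $K$.
\end{proof}

\medskip
\noindent\textbf{Step 5.} We now implement a field by a game. The data for this step are a game $\Gamma$, nonempty subsets $S_n^0\subseteq S_n$ with the associated functions $q_n$, a field $h$, and a number $\theta>0$ such that
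\begin{equation}\label{vanish}
h(\s)=0\quad\text{whenever }q_n(\s)\le\theta\text{ for some }n.
\end{equation}
Write $d(\s,\tau)=\max_n|\s_n-\tau_n|$, and let $\|h\|$ be the maximum absolute value of the coordinates of $h$.

Fix $\eta\in(0,1]$ and $M>2\|h\|/\eta^2$. Let $A_n\subset\Si_{n+1}$ be a finite set within distance $\eta$ of every point of $\Si_{n+1}$. A \emph{report} of player $n$ is an element of $A_n$ or the null report $\varnothing$. Its \emph{score} against $x\in\Si_{n+1}$ is
\[
\varphi_n(\varnothing,x)=0,\qquad
\varphi_n(a_n,x)=|x|^2-|x-a_n|^2+\frac4\theta\,q_{n+1}(x)-2\quad(a_n\in A_n).
\]
The score is affine in $x$. If a profile $a$ of reports has no null entry, let $\bar h(a)$ be the value of $h$ at the point of $\Si$ whose coordinate $n+1$ is $a_n$ for each $n$. Otherwise let $\bar h(a)=0$.

In the game $\hat\Gamma$, player $n$ chooses a pair $(s_n,a_n)$ and receives
\[
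\hat\Gamma_n(s,a)=\Gamma_n(s)+\bar h_{n,s_n}(a)+M\varphi_n(a_n,s_{n+1}).
\]
Identifying $s_n$ with $(s_n,\varnothing)$ makes $\hat\Gamma$ an extension of $\Gamma$. Note that $A_n$, $M$ and the last two terms do not depend on the payoffs of $\Gamma$.

\begin{lemma}\label{report}
Let $Y$ be the set of equilibria of $\Gamma$ at which all $q_n$ vanish. Then $\hat\Gamma$ is a $Y$-extension of $\Gamma$. Moreover, let $\s\in\Si$ be the marginal of an equilibrium of $\hat\Gamma$.
\begin{enumerate}
\item If $q_{n+1}(\s)=0$, then player $n$ uses only the null report.
\item For each $n$ and each $s_n\in\supp\s_n$, there is a vector $b\in\conv\{h_n(\tau):d(\tau,\s)\le2\eta\}$ such that $s_n$ is a maximal coordinate of $v_n^\Gamma(\s)+b$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $q_{n+1}(x)=0$, every non-null report scores at most $-1$. When the opponents use null reports, $\bar h$ is zero. This proves the first assertion.

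Consider an equilibrium of $\hat\Gamma$. By changing only her report, a player alters the term $\bar h$ by at most $2\|h\|<M\eta^2$. So each report that she uses scores, against $\s_{n+1}$, less than $\eta^2$ below the best report. This gives (1). It also shows that a non-null report $a_n$ that is used satisfies $|\s_{n+1}-a_n|^2\le2\eta^2$. If the null report is used, then $q_{n+1}(\s)<\theta$, since otherwise some report would score at least $2-\eta^2\ge1$. In that case $h(\s)=0$, by \eqref{vanish}.

It follows that, for every profile $a$ of reports that has positive probability, $\bar h(a)=h(\tau)$ for some $\tau$ with $d(\tau,\s)\le2\eta$; we take $\tau=\s$ if $a$ has a null entry. Now let $(s_n,a_n)$ be used in the equilibrium, and let $b$ be the expectation of $\bar h_n(a_n,a_{-n})$ over $a_{-n}$. Comparing $(s_n,a_n)$ with the strategies $(t_n,a_n)$ gives (2).
\end{proof}

\medskip
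\noindent\textbf{Step 6.} Take $\Gamma$ and $K$ from Step 3, and $h$ from Lemma \ref{hopf}. The support of $h$ is compact and disjoint from $K$, so \eqref{vanish} holds for some $\theta>0$. By Lemma \ref{report}, $\hat\Gamma$ is an $X$-extension of $\Gamma$, and hence of $G$.

Let $\eta\to0$. By Lemma \ref{report}(2) and the continuity of $h$, every limit of marginals of equilibria of the games $\hat\Gamma$ is a solution of $v^\Gamma+h$, and so lies in $X$. Since $h$ vanishes near $X$, we can fix $\eta$ so small that $h$ vanishes within distance $2\eta$ of the marginal $\s$ of any equilibrium of $\hat\Gamma$. Then $b=0=h_n(\s)$ in Lemma \ref{report}(2). So $\s$ is a solution of $v^\Gamma+h$, that is, $\s\in X$. By Lemma \ref{report}(1), all reports are null. Therefore $E(\hat\Gamma)=X$, and Theorem \ref{main} is proved. \qed

\section{Proofs of Theorems \ref{index} and \ref{concepts}}\label{sec:axioms}

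Let $O$ be the game in which each player has a single strategy.

\medskip
\noindent\textbf{Step 7.} To prove Theorem \ref{index}, we need a way of modifying the components one at a time. The following lemma provides it, by exhausting a simplex with small slices, as in dentability arguments for convex sets.

\begin{lemma}\label{peel}
Let $\Delta$ be a simplex of probability vectors and let $\rho>0$. There are affine functions $\ell_0=0,\ell_1,\ldots,\ell_m$ such that $\max_j\ell_j>0$ on $\Delta$ and, for each $j\ge1$, the set
\[
Y_j=\{x\in\Delta:\ell_j(x)\ge\ell_i(x)\text{ for all }i<j\}
\]
is empty or has diameter less than $\rho$.
\end{lemma}

\begin{proof}
Let $\eta=\rho/4$, and let $A\subseteq\Delta$ be a finite set within distance $\eta$ of every point of $\Delta$. We extend the list in rounds. In round $r=1,2,\ldots$ we append, in any order, the affine functions
\[
x\mapsto|x|^2-|x-a|^2+r\eta^2-1\qquad(a\in A).
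\]
Before round $r$, the maximum of the listed functions is at least $|x|^2+(r-2)\eta^2-1$. For $r=1$ this holds because $|x|\le1$, and for $r>1$ it holds because of the preceding round. So the function appended for $a$ can reach the maximum of its predecessors only where $|x-a|^2\le2\eta^2$. This set has diameter less than $\rho$. We stop after a round $r$ with $(r-1)\eta^2>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
The function $\delta=w-\ind$ is unchanged under $C$-extensions, and it sums to zero over the components of each game. In particular, it vanishes on the equilibrium of $O$. Applying Theorem \ref{main} to $\{\beta\}$ and two copies of that equilibrium gives $\delta(B,\{\beta\})=0$. Any saturated component can be completed to a list of total index one by copies of these two equilibria. So Theorem \ref{main} shows that $\delta$ vanishes on all saturated components.

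Now let $G$ be arbitrary. By \eqref{segment}, distinct components have disjoint images under the map $\s\mapsto\s_{-1}\in\Delta(S_{-1})$. Let $\rho>0$ be smaller than the distances between these compact images, and apply Lemma \ref{peel} to $\Delta(S_{-1})$. Each $Y_j$ meets the image of at most one component.

In the game $G^{(j)}$, player 1 chooses $s_1\in S_1$ together with a \emph{label} $i\in\{0,\ldots,j\}$, and she receives $G_1(s)+\ell_i(s_{-1})$. The label does not affect the others. Thus $G^{(0)}=G$, and $G^{(j)}$ extends $G^{(j-1)}$. A profile is an equilibrium of $G^{(j)}$ iff its marginal $\s$ is in $E(G)$ and every label used maximizes $\ell_i(\s_{-1})$ over $i\le j$. The marginal map $E(G^{(j)})\to E(G)$ is a continuous surjection of compact sets with convex fibers. So the components of $G^{(j)}$ are the preimages $C^{(j)}$ of the components $C$ of $G$.

If the image of $C$ misses $Y_j$, the strategies with label $j$ are inferior replies to $C^{(j-1)}$. Then $C^{(j)}=C^{(j-1)}$ and
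\[
\delta(G^{(j)},C^{(j)})=\delta(G^{(j-1)},C^{(j-1)}).
\]
This covers all components but at most one. As $\delta$ sums to zero in both games, the displayed equality holds for that one too. Consequently $\delta(G,C)=\delta(G^{(m)},C^{(m)})$ for every $C$.

In $G^{(m)}$ the label $0$ is never optimal, and a label $j\ge1$ is optimal only on $Y_j$. So no label is used in two different components. If $C^{(m)}$ forces an equilibrium, the condition for player 2 shows that this equilibrium uses only labels that are used in $C^{(m)}$. It therefore belongs to $C^{(m)}$. Hence $C^{(m)}$ is saturated, and $\delta(G,C)=0$.
\end{proof}

\medskip
\noindent\textbf{Step 8.} The next lemma is the heart of Theorem \ref{concepts}.

\begin{lemma}\label{select}
Let $\Phi$ be coherent. If $C^i$ is a component of $G^i$ for $i=1,\ldots,k$ and $\sum_i\ind(G^i,C^i)=1$, then $C^i\in\Phi(G^i)$ for some $i$.
\end{lemma}

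\begin{proof}
For $N=2$, Theorem \ref{main} and Proposition \ref{sat}(1) give a game whose components are exactly the $C^i$. One of them is selected there, and Independence applies.

Let $N\ge3$. Let $G$ be the merger of $G^1,\ldots,G^k$ and $O$, with strategy space $\Si$. Then $X=\bigcup_iC^i$ is a block of index $1$ contained in $\partial\Si$. Lemma \ref{hopf}, with $K=X$, gives a field $h$ vanishing near $X$ such that $X$ is the set of solutions of $v^G+h$. Choose an open set $U\supseteq X$ whose closure is disjoint from the support of $h$. Then $E(G)\cap\overline U=X$.

For $\e\in\R$, let $\Gamma^\e$ be the game in which player $n$ chooses $(s_n,f_n)\in S_n\times\{0,1\}$ and receives $G_n(s)-\e f_n$. For a mixed profile $\gamma$ of this game, let $\s(\gamma)\in\Si$ be its marginal and $q_n(\gamma)$ the probability that $f_n=1$. Define
\[
h'_{n,(s_n,f_n)}(\gamma)=h_{n,s_n}(\s(\gamma))\prod_m\max\{0,\,2q_m(\gamma)-1\}.
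\]
Apply Step 5 to $\Gamma^\e$ and $h'$, with the subsets $S_n\times\{0\}$ and $\theta=1/2$. Use the same $\eta$, $M$ and reports for all $\e$, and call the resulting games $H^\e$. Their payoffs are continuous in $\e$.

Consider an equilibrium of $H^\e$, with marginal $\s\in\Si$. As $h'_{n,(s_n,f_n)}$ does not depend on $f_n$, neither do the vectors $b$ in Lemma \ref{report}(2). So all flags are raised if $\e<0$, and none is raised if $\e>0$. Furthermore, each $s_n\in\supp\s_n$ is a maximal coordinate of $v_n^G(\s)+b$, for a vector $b$ as in that lemma. We can therefore fix $\eta$ so small, independently of $\e$, that:
\begin{enumerate}
\item[(a)] for every $\e$, if $\s\in\overline U$ then $\s\in X$;
\item[(b)] for every $\e<0$, we have $\s\in U$.
\end{enumerate}
For (a), note that once $\eta$ is small, $\s\in\overline U$ implies that all the vectors $b$ are zero, so that $\s\in E(G)$. For (b), note that when all flags are raised, $b-h_n(\s)$ tends to zero uniformly as $\eta\to0$. So every limit of such marginals is a solution of $v^G+h$ and lies in $X$.

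Choose $D\in\Phi(H^0)$. By Robustness, some point of $D$ is a limit of equilibria of games $H^\e$ with $\e\uparrow0$. By (a) and (b), its marginal is in $X$. By (a), the equilibria of $H^0$ with marginal in $X$ are those with marginal in $U$, so they form a closed and open subset of $E(H^0)$. As $D$ is connected, all of $D$ has its marginal in $U$. By Robustness again, for small $\e>0$ some $D'\in\Phi(H^\e)$ contains a point with marginal in $U$.

For $\e>0$, no flag is raised in any equilibrium, and so by Lemma \ref{report}(1) no report is made. Also, $H^\e$ is an $E(G)$-extension of $G$. Hence $E(H^\e)=E(G)$, and $D'$ is a component of $G$ that meets $U$. So $D'=C^i$ for some $i$. Since $H^\e$ is a $C^i$-extension of $G^i$, Independence gives $C^i\in\Phi(G^i)$.
\end{proof}

\medskip
\noindent\textbf{Step 9.} What is left is arithmetic.

\begin{proof}[Proof of Theorem \ref{concepts}]
Let $I\in\mathcal I$. The set $\Z\setminus I$ contains $0$, is closed under addition, and omits $1$. So $\Phi_I(G)$ is nonempty by (P1), and Independence holds by (P4). Let $C\in\Phi_I(G)$, and let $U$ be an open neighborhood of $C$ whose closure contains no other equilibria. By (P2), in any nearby game the components that meet $U$ lie in $U$, and their indices sum to $\ind(G,C)\in I$. One of these indices is in $I$, which proves Robustness.

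Let $\Phi$ be coherent. Let $J\subseteq\Z$ consist of $0$ and all finite sums, with repetitions allowed, of indices of components that $\Phi$ rejects in some game. By Lemma \ref{select}, $1\notin J$. If $J$ has no positive element, it is disjoint from $I_+$. If it has no negative element, it is disjoint from $I_-$. If it has elements of both signs, then, being closed under addition, it is a subgroup of $\Z$. It is a proper subgroup, so it is disjoint from some $I_p$. In each case $\Phi\supseteq\Phi_I$ for some $I\in\mathcal I$.

Every integer is the index of a component of some two-player game \cite{GSS2003}. Adding players with a single strategy gives the same for every $N$. No member of $\mathcal I$ contains another, so no $\Phi_I$ contains another. Together with the preceding paragraph, this shows that they are exactly the minimal coherent concepts.
\end{proof}

\begin{proof}[Proof of Corollary \ref{positive}]
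Part (1) follows from Theorem \ref{concepts}, because $I_+$ is the only member of $\mathcal I$ that omits $-1$.

For (2), we first check that $\Phi_{I_+}$ is uniformly robust. Let $C$ have positive index, and take $U$ as in the proof above. Choose $\delta$ so that no point of $\overline U\setminus U$ is a $2\delta$-equilibrium of $G$. Equilibria of $\delta$-perturbations of games with duplicates project to $2\delta$-equilibria of $G$, and adding duplicates preserves the index \cite[Theorem 5]{GW2005}. By (P2), the components that project into $U$ have total index $\ind(G,C)>0$, so one of them has positive index.

Conversely, let $\Phi$ have the three properties. It is coherent, so $\Phi\supseteq\Phi_{I_+}$ by (1). The main theorem of \cite{GLPO} says the following. Given $\delta>0$, choose finitely many distinct completely mixed profiles close enough to the components of $G$, with signs $\pm1$ that add up to the index of each component. Then some $\delta$-perturbation of a game with duplicates has exactly one equilibrium over each chosen profile, with the chosen sign as its index, and no other equilibria. Suppose $\ind(G,C)\le0$, and let $U$ be a neighborhood of $C$ whose closure meets no other component. Use only negative signs near $C$, and choose the remaining profiles outside $U$. For every $\delta$ we obtain a perturbed game in which $\Phi$ rejects all equilibria that project into $U$. So $C\notin\Phi(G)$.
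\end{proof}

\section*{Appendix: Proof of the Last Assertion of Proposition \ref{sat}}

We construct a game $G$ with three players. Any further players have a single strategy and zero payoffs.

Choose five points of $\mathbb C^2\cong\R^4$ that span a simplex containing $\{|x_1|\le1,\ |x_2|\le1\}$. The pure strategies of player 1 are these five points and a sixth strategy $*$, located at $(1,1)$. Player 2 has the same strategies. Let $x=(x_1,x_2)$ and $y=(y_1,y_2)$ be the means of their mixed strategies, and put
\[
F_1=\bar x_1-x_2y_1,\quad F_2=\bar x_2-x_1y_1,\quad F_3=\bar y_1-\bar x_1y_2,\quad F_4=\bar y_2-\bar x_1y_1 .
\]
Each $F_l$ is real-affine in $x$ and in $y$. Player 3 has a strategy $0$ with payoff zero, and sixteen strategies with payoffs $\operatorname{Re}(\omega F_l)$, where $\omega^4=1$ and $l=1,\ldots,4$. Each of players 1 and 2 receives $1$ if she plays $*$ and player 3 does not play $0$. Otherwise she receives nothing.

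We first solve the system $F=0$. If $x=0$, then $y=0$. If $x\ne0$, the first two equations give $|y_1|=1$ and $|x_1|=|x_2|$, and the last two then give $|x_1|=|y_2|=1$. It follows that the zeros of $F$ are the origin and the points of the torus
\[
\mathbb T=\{(x,y): x=(\zeta,\xi),\ y=(\zeta^{-1}\xi^{-1},\,\zeta^2\xi),\ |\zeta|=|\xi|=1\}.
\]

If player 3 plays $0$ for sure, the others are indifferent, and the profile is an equilibrium iff $F(x,y)=0$. If she does not, both opponents must play $*$. Their means then lie in $\mathbb T$, so she is indifferent. The map from strategies to means has convex fibers, so $G$ has exactly two components:
\[
C=\{\s_3=0,\ (x,y)\in\mathbb T\}\cup\bigl(\{(*,*)\}\times\Si_3\bigr),\qquad D=\{\s_3=0,\ x=y=0\}.
\]
Any positive bonus for $*$ makes it strictly dominant for players 1 and 2, which leaves no equilibria near $D$. So $D$ has index $0$, and $C$ has index $+1$.

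Let $\tau(\zeta,\xi)\in C$ be the profile in which player 3 plays $0$, the others avoid $*$, and their means are the point of $\mathbb T$ with parameters $(\zeta,\xi)$. Let $\s^0\in D$ be defined in the same way with means zero. For such profiles, the probability of each pure profile is a real-affine function of $x$ times a real-affine function of $y$. On $\mathbb T$, each of $x_j$, $y_l$, $x_jy_l$ and $x_j\bar y_l$ is a nonconstant monomial in $\zeta^{\pm1},\xi^{\pm1}$. Its average over the torus is therefore zero, as is that of its conjugate. Hence, as a distribution on $S$, the profile $\s^0$ is the average of the profiles $\tau(\zeta,\xi)$. All payoffs at these profiles are zero. So $z_n(\s^0)\in\conv z_n(C)$ for every $n$. Thus $C$ forces $\s^0$, and $C$ is not saturated. \qed

\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\begin{remark}\label{sharp}
This example also shows that Theorem \ref{concepts} needs Robustness when $N\ge3$. Let $\Phi$ reject exactly the pairs equivalent to $(G,C)$. Then $\Phi$ satisfies Independence, and it contains no $\Phi_I$ with $I\in\mathcal I$, because it rejects a component of index $+1$.

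It remains to check that $\Phi$ always selects something. Every strategy of $G$ is a best reply to $\s^0$ and to $\tau(\zeta,\xi)$. So a game $H$ with a rejected component is a $C$-extension of $G$. By Lemma \ref{force}(1), $\s^0\in E(H)$, and its best replies are exactly the strategies of $G$. If its component $D'$ were also rejected, $H$ would be a $D'$-extension of a copy of $G$. That copy contains all best replies to $\s^0$, so, by counting strategies, it is $G$ itself. Then $D'=D$ has index $0$, whereas a rejected component has index $+1$.
\end{remark}

\end{document}
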